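\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ques}{{?}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\df}{\textbf}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\calclayout

\title{Targets destroy draws in percolation games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a percolation game, every site of a directed graph is independently a \emph{trap} with probability $p$, a \emph{target} with probability $q$, or \emph{open}. Two players push a token along the edges in turn; entering a trap loses and entering a target wins. Holroyd, Marcovici and Martin proved that the game on $\Z^2$ is almost surely not drawn, whereas on the oriented even sublattice of $\Z^3$ draws occur when $q=0$ and $p$ is small. We show that targets reverse the second conclusion. On that same three-dimensional lattice there are no draws for \emph{any} $q>0$, provided that $p\le cq$, and one player can force a win in order $1/q$ moves. Thus a natural two-dimensional probabilistic cellular automaton (PCA) is ergodic under arbitrarily weak noise of one kind, although it is non-ergodic under weak noise of the other. We obtain the absence of draws also on suitable lattices in every dimension.

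We then exhibit a four-move game on $\Z^2$ with a re-entrant phase transition: at a fixed small target density, adding traps first creates draws and later removes them. This game also shows that draws can occur when the associated hard-core model has a unique Gibbs distribution.
\end{abstract}

\maketitle

\section{Introduction}

We study the effect of targets on the percolation games of Holroyd, Marcovici and Martin \cite{HMM}. Their results suggest a division by dimension, with no draws in the plane and draws in three or more dimensions. We prove that the kind of randomness matters as much as the dimension, however sparse that randomness is.

\subsection{Three dimensional games and ergodicity}

Let $G$ be a directed graph with bounded out-degrees, and let $p,q\ge0$ with $p+q\le1$. Independently for each site, declare it a \df{trap} with probability $p$, a \df{target} with probability $q$, and \df{open} otherwise. Two players, who see the whole board, alternately move a token along a directed edge. A move onto a trap loses at once, and a move onto a target wins at once. The game is a \df{draw} if its starting site is open and neither player can force a win. As in \cite{HMM}, the case $q=0$ is the \df{trapping game} and the case $p=0$ is its mis\`ere form, the \df{target game}.

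Our first boards are built from a bipartite graph $D$ with vertex set $V=V_0\cup V_1$. The sites of $G_D$ are the pairs $(v,t)$ with $t\in\Z$ and $v\in V_{t\bmod2}$. From $(v,t)$ the token may move to $(w,t+1)$ for any neighbour $w$ of $v$. In the language of \cite{HMM}, $D$ is the doubling graph. Taking $D=\Z$ gives the usual oriented square lattice, on which there are no draws whenever $p+q>0$ \cite[Theorem~1]{HMM}. Taking $D=\Z^2$ gives the oriented even sublattice of $\Z^3$, on which the trapping game has draws for all small $p$ \cite[Theorem~3]{HMM}.

The game on $G_D$ is tied to a PCA on $\{0,1\}^V$, which we call $N_{p,q}$. Each site computes the NOR of its neighbours, that is, the value $1$ if they are all $0$ and the value $0$ otherwise. Independently at each site, the result is then overwritten by $0$ with probability $p$ and by $1$ with probability $q$. A PCA is \df{ergodic} if its law converges weakly to one and the same limit from all initial distributions.

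Write $u_n(v)$ for the probability that the game started above $v$ is drawn, when play is stopped and declared drawn at the $n$th move. A player who can force a win can do so within a bounded number of moves, so $u_n(v)$ decreases to the probability of a draw.

\begin{thm}\label{thm:square}
There are constants $c,C>0$ with the following property. Let $D=\Z^2$, so that $G_D$ is the oriented even sublattice of $\Z^3$. If $0<q<1$ and $p\le cq$, then for all $n$ and $v$,
\[
(1-p-q)^{4n}\le u_n(v)\le Ce^{-cqn}.
\]
In particular, the probability of a draw is zero and $N_{p,q}$ is ergodic.
\end{thm}

So on this lattice the target game has no draws at any positive density, while the trapping game has draws at every small density. For $p,q>0$ the theorem concerns a two-dimensional PCA with positive rates, arbitrarily close to a deterministic rule that preserves two checkerboard phases. The reason for the asymmetry is that a single target can plant the opposite checkerboard, whereas traps can do so only four at a time. Small $q$ therefore slows the dynamics down without making it colder. Whether order survives is then a quantitative question, in which the smallness of $q$ gives no help.

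When $D$ has degree at most three, the answer does not depend on the dimension. Let $b_n(v)$ be the number of vertices of $D$ within distance $n$ of $v$.

\begin{thm}\label{thm:cubic}
There are constants $c,C>0$ with the following property. Let $D$ be a bipartite graph in which every degree is $2$ or $3$. If $0<q<1$ and $p\le cq$, then
\[
u_n(v)\le C\,b_n(v)\,e^{-cqn}.
\]
In particular, if $D$ has subexponential growth, then the probability of a draw is zero and $N_{p,q}$ is ergodic.
\end{thm}

This applies to the hexagonal lattice, where again the trapping game has draws for small $p$. Together, Theorems~\ref{thm:square} and~\ref{thm:cubic} cover every three-dimensional example with a bipartite doubling graph in \cite[Theorem~3]{HMM}. For an example in any dimension $d\ge3$, replace each vertex of $\Z^{d-1}$ by a cycle of length $2(d-1)$. Attach the edges in the positive coordinate directions to the even vertices of the cycle, and the others to the odd vertices.

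The proofs use a weight function on undecided sites, an idea that comes from \cite{HMM}. The new step is to apply the deterministic rule twice before assigning weights. This turns the evolution into a Markov chain in which nothing moves except at a trap or a target. For such a chain, weights can be found by geometric reasoning in any dimension.

\subsection{A re-entrant game}

Now let the board be $\Z^2$, and allow the token to move from $x$ to $x+m$ for any
\begin{equation}\label{moves}
m\in\{(1,0),\,(2,0),\,(1,1),\,(2,1)\}.
\end{equation}
Let $\theta(p,q)$ be the probability that the game from the origin is drawn.

\begin{thm}\label{thm:reentrant}
There is $\varepsilon>0$ such that the following hold for the moves \eqref{moves}.
\begin{itemize}
\item[(i)] If $0<q\le\varepsilon$ and $p\le\varepsilon q$, then $\theta(p,q)=0$.
\item[(ii)] If $0<p\le\varepsilon$ and $q\le\varepsilon p$, then $\theta(p,q)>0$.
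\end{itemize}
\end{thm}

Counting open paths shows also that $\theta(p,q)=0$ for $p>3/4$. Hence, for fixed $0<q<\varepsilon^2$, there are no draws for small $p$, there are draws for intermediate $p$, and there are again none for large $p$. In \cite[Section~4.3]{HMM} it is asked whether the draw probability decreases with the trap density, or at least is positive on an interval containing $0$. Both properties fail in the presence of targets.

The game \eqref{moves} satisfies the hypotheses (A1) and (A2) of the dimension reduction in \cite{HMM}, with $m=3$, $S_k=\{x:x_1=k\}$ and $\phi(x)=x+(3,1)$. The reduced graph is $\Z$ with edges of lengths $1$ and $2$. Being one-dimensional, its hard-core model has a unique Gibbs distribution at every activity. The case $q=0$ of (ii) therefore shows that the converse of \cite[Theorem~2]{HMM} is false, which answers the question in \cite[Section~4.4]{HMM}.

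\subsection{Further background}

The weight method has been extended to other planar games by Bhasin, Karmakar, Podder and Roy \cite{BKPR1,BKPR2}. Casse, Marcovici and Poutrel \cite{CMP} reproved two planar cases by following the endpoints of an interval of decided sites. As far as we know, all earlier lattice results that exclude draws at arbitrarily small densities concern two-dimensional boards. For percolation games on random trees, see \cite{KPRS}. Ergodicity under weak noise is known in all dimensions for some other classes of rules, such as nilpotent ones \cite{MST} and PCA with positive rates and a stationary Bernoulli measure \cite{MT}. Non-monotone phase diagrams for the hard-core model, on specially constructed graphs, appear in \cite{BHW}.

Several of our ingredients have precedents. Tracking an unknown value with a third symbol is the method of bounding chains and envelope automata \cite{Hub,BMM}. Lemma~\ref{lem:cube} is a simple instance of the period-two behaviour of symmetric threshold networks \cite{GO}. Occupying a vertex and then repairing a maximal independent set is used as a Monte Carlo move in \cite{DPR}.

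We stress what is not proved here. We do not determine whether the even sublattice has draws when $0<q\ll p$. Nor do we settle monotonicity in $p$ when $q=0$, or the ergodicity of all elementary PCA \cite[Section~4.7]{HMM}. See \cite{GM} for recent progress on the continuous-time form of the last problem.

\subsection{Organization of the paper}

Section~\ref{sec:targets} proves Theorems~\ref{thm:square} and~\ref{thm:cubic}. The auxiliary chain is introduced in Subsection~\ref{sec:clean} and its weight function in Subsection~\ref{sec:weight}. The two local estimates occupy Subsections~\ref{sec:three} and~\ref{sec:four}. Section~\ref{sec:reentrant} proves Theorem~\ref{thm:reentrant}, and Section~\ref{sec:open} lists open questions. The letters $c$ and $C$ denote positive absolute constants whose values may change.

\section{Targets and probabilistic cellular automata}\label{sec:targets}

In this section $D$ is either $\Z^2$ or a graph as in Theorem~\ref{thm:cubic}. We fix $0<q<1$ and put
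\[
s=1-q.
\]

\subsection{The PCA for the game}

Label a site $0$, $1$ or $\ques$ according as the game started there is won by the first player, lost by the first player, or drawn. Traps get the label $0$ and targets the label $1$. The label of an open site is obtained from those of its options by the rule
\begin{equation}\label{rule}
\begin{cases}
1&\text{if all of them are }0,\\
0&\text{if at least one of them is }1,\\
\ques&\text{otherwise.}
\end{cases}
\end{equation}
Given a configuration $\xi$ on one vertex class of $D$, let $F\xi$ be the configuration on the other class obtained by applying \eqref{rule} to the neighbours of each vertex. Reading the layers of $G_D$ backwards gives a Markov chain $(\xi_n)$, which lives on the two classes in turn. To obtain $\xi_{n+1}$, take $F\xi_n$ and overwrite it by $0$ at the traps and by $1$ at the targets of the new layer. If $\xi_0\equiv\ques$, then $\P(\xi_n(v)=\ques)=u_n(v)$.

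Two features of \eqref{rule} will be used repeatedly. The output can be $\ques$ only if some input is $\ques$. Also, an output $0$ or $1$ is unchanged if some inputs $\ques$ are replaced by $0$ or $1$.

\begin{lem}\label{lem:cube}
We have $F^3=F$.
\end{lem}

\begin{proof}
If $F\xi(v)=1$, then $F^2\xi$ is $0$ at all neighbours of $v$, so $F^3\xi(v)=1$. If $F\xi(v)=0$, then $\xi(w)=1$ for some neighbour $w$. By the same reasoning $F^2\xi(w)=1$, so $F^3\xi(v)=0$.

Suppose that $F\xi(v)=\ques$. Then $F^2\xi$ is not $1$ at any neighbour of $v$, and $\xi(w)=\ques$ for some neighbour $w$. Now $F\xi$ is not $1$ at any neighbour of $w$, and it is $\ques$ at $v$. Hence $F^2\xi(w)=\ques$, and so $F^3\xi(v)=\ques$.
\end{proof}

\subsection{Clean configurations}\label{sec:clean}

Call $X\in\{0,\ques,1\}^V$ \df{clean} if the value at every vertex is obtained from the values at its neighbours by \eqref{rule}. In a clean configuration:
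\begin{itemize}
\item all neighbours of a $1$ have value $0$;
\item every $0$ has at least one neighbour of value $1$, called a \df{blocker};
\item every $\ques$ has a neighbour of value $\ques$, and none of value $1$.
\end{itemize}
We write $Q=Q(X)$ for the set of vertices of value $\ques$.

Let $X_n$ equal $F\xi_n$ on one class and $F^2\xi_n$ on the other. By Lemma~\ref{lem:cube}, $X_n$ is clean. We call the class carrying $F\xi_n$ \df{active}. The sequence $(X_n)$ is a Markov chain, with the following step from $X$ to $X'$. Let $A$ be the active class and $B$ the other one. Overwrite $X$ at the traps and targets in $A$. Then recompute the values on $B$ by \eqref{rule}, and after that the values on $A$. The active class for $X'$ is $B$. Primes will always indicate quantities computed in $X'$.

Say that a vertex of $B$ is \df{hit} if it is adjacent to a target, and that it \df{survives} otherwise. A vertex $y\in B$ survives with probability $s^{\deg y}$.

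\begin{lem}\label{lem:step}
Suppose that $p=0$.
\begin{itemize}
\item[(i)] A vertex of $B$ keeps its value if it survives, and becomes $0$ if it is hit.
\item[(ii)] A vertex of $A$ with value $1$ keeps that value.
\item[(iii)] A vertex of $A$ lies in $Q'$ if and only if it has a surviving neighbour in $Q$, and all its neighbours of value $1$ in $X$ are hit.
\end{itemize}
\end{lem}

\begin{proof}
Since $X$ is clean, recomputing a vertex of $B$ that sees no target returns its old value. This gives (i). The other two statements follow from (i) and \eqref{rule}.
\end{proof}

A vertex of $Q'\setminus Q$ is said to be \df{born}. When $p=0$, every such vertex lies in $A$ and has value $0$ in $X$. All its blockers are hit, and one of its neighbours in $Q$ survives.

\subsection{The weight function}\label{sec:weight}

To see what is needed, take $p=0$ and $q$ small, and let every vertex have degree $d$. In two steps, a vertex of $Q$ is removed with probability at least about $(d+1)q$. It has at most $d-1$ neighbours of value $0$, and each of these is born with probability at most about $(d-1)q$. For $d=3$ the two effects balance. For $d=4$ we have $5q$ against $9q$. Our weight records two further effects which turn both comparisons in our favour.

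The first is that a vertex leaves $Q$ when it loses all its neighbours in $Q$. For $v\in Q$, let $\sigma(v)$ be the probability that some neighbour of $v$ in $Q$ is adjacent to no target, when targets are placed with density $q$ in the class of $v$. A target at $v$ rules this out, so $\sigma(v)\le s$. If $v$ has a single neighbour $w$ in $Q$, then $\sigma(v)=s^{\deg w}$. For $a\in Q\cap A$ and $p=0$, Lemma~\ref{lem:step} gives $\sigma(a)=\P(a\in Q')$.

The second effect is special to $\Z^2$, where a $1$ in diagonal position makes nearby births less likely. For $v\in Q$, let $j(v)\ge1$ be the number of its neighbours in $Q$, and let
\[
\tau(v)=j(v)\cdot\#\{\text{vertices of value $1$ among }v+(\pm1,\pm1)\}.
\]
A diagonal vertex cannot have value $1$ if it is adjacent to a vertex of $Q$. Therefore $\tau(v)\le2$. Moreover, $\tau(v)>0$ only if $j(v)=1$, or if $j(v)=2$ and the two neighbours in $Q$ lie in perpendicular directions. Set $\kappa=0.9\,qs$ when $D=\Z^2$. For the graphs of Theorem~\ref{thm:cubic}, set $\kappa=0$ and $\tau\equiv0$.

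For a clean configuration with $Q$ finite, define
\begin{equation}\label{W}
W(X)=\sum_{a\in Q\cap A}\sigma(a)+\sum_{y\in Q\cap B}\bigl(1-\kappa\tau(y)\bigr).
\end{equation}
We have $\kappa\tau\le0.45$. Every vertex of $Q\cap A$ has a neighbour in $Q\cap B$, so $|Q\cap B|\ge|Q|/5$. Hence
\begin{equation}\label{compare}
|Q|/10\le W(X)\le|Q|.
\end{equation}

\begin{prop}\label{prop:drift}
Let $p=0$. For every clean $X$ with $Q$ finite,
\[
\E W(X')\le W(X)-cq\,|Q|.
\]
\end{prop}

We first reduce this to a local inequality. We will \df{charge} each birth to one surviving neighbour in $Q$. For $y\in Q\cap B$, let $\beta(y)$ be the expected number of births charged to $y$, given that $y$ survives. Let $k(y)$ be the size of some subset of $A$ such that, if it contains no target and $y$ survives, then no neighbour of $y$ is born. Finally, let $\rho(y)\ge0$ be numbers, determined by $X$, such that for every placement of the targets,
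\begin{equation}\label{credit}
\sum_{a\in Q'\cap A}\tau'(a)\ \ge\sum_{y\in Q\cap B:\ y\text{ survives}}\rho(y).
\end{equation}
The choice $\rho\equiv0$ is always allowed.

\begin{lem}\label{lem:local}
If $p=0$, then $\E W(X')\le W(X)-\sum_{y\in Q\cap B}\Delta(y)$, where
\[
\Delta(y)=1-\kappa\tau(y)-s^{\deg y}\Bigl[\beta(y)-\kappa\rho(y)+s-s^{k(y)}\bigl(s-\sigma(y)\bigr)\Bigr].
\]
\end{lem}

\begin{proof}
The classes exchange roles in a step, so
\[
W(X')=\sum_{y\in Q'\cap B}\sigma'(y)+|Q'\cap A|-\kappa\sum_{a\in Q'\cap A}\tau'(a).
\]
The middle term has expectation $\sum_{a\in Q\cap A}\sigma(a)+\sum_{y\in Q\cap B}s^{\deg y}\beta(y)$. The last term is bounded using \eqref{credit}.

The set $Q'\cap B$ consists of the surviving vertices of $Q\cap B$. If $y$ is one of them, then all its neighbours in $Q$ belong to $Q'$. Given that $y$ survives, with probability at least $s^{k(y)}$ it gains no further neighbour, and then $\sigma'(y)=\sigma(y)$. In any case $\sigma'(y)\le s$. The conditional mean of $\sigma'(y)$ is thus at most $s-s^{k(y)}(s-\sigma(y))$. Subtracting \eqref{W} gives the result.
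\end{proof}

To prove Proposition~\ref{prop:drift}, it now suffices to show that $\Delta(y)\ge cq$ for every $y\in Q\cap B$. Note that conditioning on the survival of $y$ just makes its neighbours open. The other vertices of $A$ remain independent targets with probability $q$.

\subsection{Degree at most three}\label{sec:three}

Charge each birth to any surviving neighbour in $Q$. Fix $y\in Q\cap B$, and choose a blocker for each neighbour $w$ of $y$ that has value $0$. This blocker has at most two neighbours besides $w$. Given that $y$ survives, $w$ is therefore born with probability at most $1-s^2$.

If $y$ has at most one neighbour of value $0$, then
\[
\Delta(y)\ge1-s^2(1-s^2+s)=q(1+s-s^3)\ge q.
\]
Otherwise $y$ has degree $3$ and exactly one neighbour in $Q$. Then $\sigma(y)\le s^2$, and we may take $k(y)\le4$. Hence
\begin{align*}
\Delta(y)&\ge1-s^3\bigl[2(1-s^2)+s-qs^5\bigr]\\
&=(1-s^2)(1+s^2-2s^3)+qs^8\ \ge\ q(1-s^3+s^9)\ \ge\ q/2.
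\end{align*}
The last step uses $x-x^3\le1/2$ on $[0,1]$. This proves Proposition~\ref{prop:drift} for the graphs of Theorem~\ref{thm:cubic}.

\subsection{The square lattice}\label{sec:four}

Let $D=\Z^2$. A \df{side} of $y\in Q\cap B$ is a pair $(y,w)$ in which $w=y+e$ is a neighbour of value $0$. Let $f$ be a unit vector perpendicular to $e$, and call $w+f$ and $w-f$ the \df{flanks} of the side. We say that the side is
\begin{itemize}
\item \df{guarded} if some flank is $1$, and \df{doubly guarded} if both are;
\item \df{shared} if no flank is $1$ and some flank is $\ques$;
\item \df{exposed} if both flanks are $0$.
\end{itemize}
In the last two cases, $w+e$ is the only blocker of $w$. We charge a birth at $w$ to a surviving neighbour $y\in Q$ for which $(y,w)$ is guarded, if there is one. Otherwise we charge it to any surviving neighbour in $Q$.

\begin{lem}\label{lem:sides}
Given that $y$ survives, the probability that a birth at $w$ is charged to $y$ is at most $1-s^3$ if $(y,w)$ is exposed. It is at most $1-s^2$ if $(y,w)$ is guarded or shared, and at most $(1-s^2)^2$ if $(y,w)$ is doubly guarded.
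\end{lem}

\begin{proof}
The vertex $w+e$ has three neighbours that are not adjacent to $y$. Each flank has two, and these pairs are disjoint for the two flanks. A birth requires every blocker to be hit, so this deals with exposed, guarded and doubly guarded sides.

Suppose that the side is shared, say with $z=w+f\in Q$. The side $(z,w)$ has the blocker $w+e$ as a flank, so it is guarded. The birth can therefore be charged to $y$ only if $z$ is hit. This has conditional probability $1-s^2$.
\end{proof}

Call a side $(y,y+e)$ \df{lateral} if $y+f\in Q$ for some unit vector $f$ perpendicular to $e$. The key observation is that an exposed lateral side forces a diagonal $1$ for that neighbour. Here is the picture, with $e$ pointing up, $f$ pointing right, and $y$ the left-hand $\ques$:
\[
\begin{matrix}
\cdot&1&0&\cdot\\
0&0&0&\mathbf 1\\
\cdot&\ques&\ques&\cdot
\end{matrix}
\]

\begin{lem}\label{lem:credit}
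Inequality \eqref{credit} holds when $\rho(y)$ is the number of exposed lateral sides of $y$.
\end{lem}

\begin{proof}
Let $(y,w)$ be exposed, with $w=y+e$ and $a=y+f\in Q$. The flank $w+f$ has value $0$, so it has a blocker. This is not $w$ or $a$. Nor is it $w+f+e$, which is adjacent to the blocker $w+e$ of $w$. Hence $w+2f=a+e+f$ has value $1$.

This vertex is diagonal to $a$ and lies in $A$, so it still has value $1$ in $X'$. If $y$ survives, then both $y$ and $a$ lie in $Q'$. So the pair $(y,\,a+e+f)$ is one of those counted by $\tau'(a)$. The vertex $a$ and this pair determine $y$ and $e$, so distinct sides give distinct contributions.
\end{proof}

We now bound the contribution of each side to $(\beta(y)-\kappa\rho(y))/q$. By Lemma~\ref{lem:sides}, a guarded side contributes at most $1+s$, and a doubly guarded side at most $q(1+s)^2$. Any side contributes at most $1+s+s^2$. A lateral side contributes at most $2.1$, because $1+s\le2$ and $1+s+s^2-0.9s\le2.1$.

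In each case below we find a polynomial $R$ such that the square bracket in Lemma~\ref{lem:local} is at most $s+qR$. It then follows that
\begin{equation}\label{LR}
\Delta(y)\ge qs^4(L_\tau-R),\qquad\text{where}\quad L_\tau=\sum_{i=0}^4s^{-i}-0.9\,\tau s^{-3}
\end{equation}
and $\tau=\tau(y)$. When $j(y)=1$ we use $s-\sigma(y)=s-s^4=qs(1+s+s^2)$.

\begin{itemize}
\item[(a)] \emph{$j\ge2$ and $\tau=0$.} There are at most two sides, and they are lateral. We take $R=4.2$.

\item[(b)] \emph{$j=2$ and $\tau=2$.} The two sides are guarded by the same diagonal vertex, so we may take $k=2$. The two neighbours in $Q$ are both adjacent to $y$ and to one further vertex, so $\sigma(y)\le s^2$. We take
\[
R=2(1+s)-s^3.
\]

\item[(c)] \emph{$j=1$ and $\tau=0$.} There are three sides, two of them lateral. Each has a single blocker, so we may take $k=9$ and
\[
R=4.2+(1-s^{10})(1+s+s^2).
\]

\item[(d)] \emph{$j=1$ and $\tau=1$.} Two sides are guarded by the same diagonal vertex, and the third is lateral. We may take $k=2+3=5$ and
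\[
R=2.1+2(1+s)-s^6(1+s+s^2).
\]

\item[(e)] \emph{$j=1$ and $\tau=2$.} The two lateral sides are guarded, and the third side is doubly guarded. We may take $k=4$ and
\[
R=2(1+s)+q(1+s)^2-s^5(1+s+s^2).
\]
\end{itemize}

It remains to compare these with $L_\tau$. The power series of $L_\tau$ in $q$ has non-negative coefficients, since those of $s^{-4}$ dominate those of $s^{-3}$. Its first terms give
\begin{gather*}
L_0\ge5+10q+20q^2,\qquad L_1\ge4.1+7.3q+14.6q^2,\\
L_2\ge3.2+4.6q+9.2q^2.
\end{gather*}
Powers of $s$ are convex in $q$. Their tangent lines at $q=0$, $q=0.1$ and $q=0.07$ respectively show that
\[
s^3\ge1-3q,\qquad s^7\ge0.85-3.73q,\qquad s^{10}\ge0.84-5.3q.
\]
In (d) and (e), the subtracted term is at least $3s^7$, by the arithmetic--geometric mean inequality. Using also $q^3\le q^2$, we obtain the following bounds.
\[
\begin{array}{c|l|l}
\text{case}&\text{upper bound for }R&\text{lower bound for }L_\tau-R\\\hline
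\text{(a)}&4.2&0.8\\
\text{(b)}&3+q&0.2\\
\text{(c)}&4.68+15.42q-10.44q^2&0.32-5.42q+30.44q^2\\
\text{(d)}&3.55+9.19q&0.55-1.89q+14.6q^2\\
\text{(e)}&1.45+13.19q-3q^2&1.75-8.59q+12.2q^2
\end{array}
\]
The three quadratics in the last column have negative discriminants. So in each case $s^4(L_\tau-R)$ is a polynomial in $s$ that is positive on $(0,1]$. It equals $1$ at $s=0$, and is therefore bounded below on $[0,1]$ by a positive constant. By \eqref{LR} we have $\Delta(y)\ge cq$, which completes the proof of Proposition~\ref{prop:drift}.

\subsection{Proof of ergodicity}

\begin{proof}[Proof of Theorems~\ref{thm:square} and~\ref{thm:cubic}]
We first allow traps. Couple a step with the trap-free step obtained by making all traps open. The term of $W(X')$ at a vertex $v$ lies in $[0,1]$, and depends only on the traps and targets within distance $4$ of $v$. In both steps it vanishes unless $v$ is within distance $2$ of $Q$. Since degrees are at most $4$, traps change $\E W(X')$ by at most $Cp|Q|$. By Proposition~\ref{prop:drift} and \eqref{compare}, there is $c\in(0,1/2)$ such that
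\begin{equation}\label{contract}
\E W(X')\le(1-cq)W(X)\qquad\text{whenever }p\le cq.
\end{equation}

Fix $v$ and $r\ge n\ge1$. Let $\xi_0$ be $\ques$ within distance $r$ of $v$ and $0$ elsewhere, on the class for which $\xi_n$ is defined at $v$. Within distance $r-n$ of $v$, the configuration $\xi_n$ is the same as it would be if $\xi_0\equiv\ques$. Also $W(X_0)\le b_{r+2}(v)$, and $\xi_n(w)=\ques$ implies $X_{n-1}(w)=\ques$. Therefore \eqref{compare} and \eqref{contract} give
\[
\sum_w u_n(w)\le\E|Q(X_{n-1})|\le10\,(1-cq)^{n-1}b_{r+2}(v),
\]
where $w$ runs over the vertices in the class of $v$ within distance $r-n$ of $v$. Taking $r=n$ gives the bound in Theorem~\ref{thm:cubic}. On $\Z^2$ all the terms $u_n(w)$ are equal. Dividing by their number and letting $r\to\infty$ gives the upper bound in Theorem~\ref{thm:square}.

For the lower bound, fix an edge $vw$ of $\Z^2$ and start from $\xi_0\equiv\ques$. At each step, the four neighbours of one endpoint of this edge are updated. Suppose that they are open at each of the first $n$ steps. By induction, after each step none of these four vertices is $1$, and the other endpoint of the edge is $\ques$. Thus $u_n(v)\ge(1-p-q)^{4n}$.

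Finally, run $N_{p,q}$ from two arbitrary configurations, using the same traps and targets. Both copies agree with the evolution from all $\ques$ wherever the latter is not $\ques$. Their laws on a finite set $K$ at time $n$ thus differ in total variation by at most $\sum_{v\in K}u_n(v)$, which tends to $0$. Every PCA has a stationary distribution, and starting one copy from it proves ergodicity.
\end{proof}

\section{Traps, targets and re-entrance}\label{sec:reentrant}

\subsection{The PCA for the game}

We turn to the moves \eqref{moves}. Give the site $(x_1,x_2)$ the coordinate $v=x_1-3x_2$. This identifies the column $x_1=k$ with the residue class of $k$ modulo $3$. The options of a site with coordinate $v$ lie in the next two columns, and have coordinates $v\pm1$ and $v\pm2$. In this section, these four integers are the \df{neighbours} of $v$.

The labels in the columns $-t$, $-t+1$ and $-t+2$ form a configuration $\xi_t\in\{0,\ques,1\}^\Z$. Step $t$ takes $\xi_{t-1}$ to $\xi_t$ by updating the residue class of $-t$. An update follows \eqref{rule}, unless it is a trap or a target, in which case we call it \df{noisy}. Three consecutive steps form a \df{sweep}. Between two updates of a vertex, each of its neighbours is updated exactly once.

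As before, a configuration is clean if \eqref{rule} holds at every vertex. Suppose that $X$ is clean and that $b$ is the right end of a maximal interval of $Q(X)$. The blocker of $b+1$ is not a neighbour of $b$, so it must be $b+3$. Thus the values at $b+1,b+2,b+3$ are $0,0,1$, and similarly at a left end. In particular, every maximal interval of $Q(X)$ has at least two vertices.

\begin{lem}\label{lem:nine}
Nine steps without noise make any configuration clean.
\end{lem}

\begin{proof}
When a vertex is set to $1$, its neighbours are all $0$, and these five values never change again. When a vertex is set to $\ques$, it has no neighbour of value $1$, and it cannot acquire one while it remains $\ques$. So it never becomes $0$.

After the first sweep, therefore, every $1$ is permanent and no new $0$ can appear. After the second sweep, every $0$ is next to a permanent $1$, so the set of $0$s is fixed. The third sweep then gives every other vertex its final value.
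\end{proof}

Let $X_t$ be the clean configuration reached from $\xi_t$ by nine further steps without noise. Each step carries information a distance of at most $2$. If step $t+1$ has no noise, then $X_{t+1}=X_t$.

\subsection{A single trap or target}

\begin{lem}\label{lem:single}
Start from a clean configuration $X$, and let $X'$ be the clean configuration eventually reached when exactly one update, at $v$, is noisy. The following statements and their mirror images hold.
\begin{itemize}
\item[(i)] Suppose that the update is a target. Then $Q'$ is disjoint from $[v-2,v+2]$. If $w<v$ and $w\in Q'\setminus Q$, then some maximal interval of $Q$ has a right end $b$ with
\[
(w,v)\in\{(b+1,b+4),\ (b+1,b+5),\ (b+2,b+5)\}.
\]
\item[(ii)] Suppose that the update is a trap, and that $[a,b]\subset Q$ with $b-a\ge2$. Then $[a,b]\subset Q'$. If $v=b+3$, then also $b+1\in Q'$.
\end{itemize}
\end{lem}

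\begin{proof}
(i) All neighbours of $v$ are set to $0$ before $v$ is updated again, and from then on these five values are fixed. Every $1$ of $X$ outside $[v-2,v+2]$ keeps its value, and so do its neighbours. Hence a vertex $w<v$ outside $Q$ can become $\ques$ only if $X(u)=1$ for some $u\in\{v-2,v-1\}$ and $w\in[u-2,v-3]$.

The first vertex of $[u-2,v-3]$ to become $\ques$ needs a neighbour of value $\ques$. This can only be $u-3$ or $u-4$, and it must already belong to $Q$. If $u-4\in Q$, then $u-3\in Q$ too, since otherwise $u-1$ would have value $1$. So $b=u-3$ is a right end, and the three possibilities follow.

(ii) We may assume that $[a,b]$ is a maximal interval of $Q$, possibly infinite. If $v$ lies in it, then no value outside $Q$ changes. Every other vertex of the interval has a neighbour in the interval besides $v$, so it stays $\ques$. Then $v$ returns to $\ques$ at its next update.

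Suppose that $v$ lies outside the interval. While all of $[a,b]$ is $\ques$, no neighbour of it can be set to $1$, and each of its vertices has a neighbour of value $\ques$. By induction the interval stays $\ques$. If $v=b+3$, then $b+1$ has no blocker at its next update, and so becomes $\ques$. The same induction now applies to $[a,b+1]$.
\end{proof}

\subsection{No draws when targets dominate}

\begin{proof}[Proof of Theorem~\ref{thm:reentrant}(i)]
Let $(\xi_t)$ be given by the true outcomes of the game. Its law is invariant under shifts by $3$ in space and in time, and each value is $\ques$ with probability $\theta=\theta(p,q)$. The configuration $\xi_0$ is independent of the noise at later steps. Put $\delta=p+q$ and $Q=Q(X_0)$, and let $\varphi$ be the average of $\P(w\in Q)$ over $w\in\{0,1,2\}$.

Fix $w$, and let $\mathcal R$ be the set of updates in steps $1,\dots,12$ within distance $42$ of $w$. The values $\xi_9(w)$, $X_0(w)$, $X_9(w)$ and $X_{12}(w)$ are determined by the noise in $\mathcal R$ and by $\xi_0$ on $[w-42,w+42]$. None of them is $\ques$ unless $\xi_0$ has a $\ques$ in that interval. This event has probability at most $85\,\theta$ and is independent of the noise in $\mathcal R$. In the absence of such noise, $\xi_9(w)=X_0(w)$. Consequently
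\begin{equation}\label{phi}
\varphi\ge(1-C\delta)\,\theta.
\end{equation}

By stationarity, $Z_w=\ind\{X_{12}(w)=\ques\}-\ind\{X_9(w)=\ques\}$ has mean zero. The event that $\mathcal R$ contains a trap or two noisy updates contributes at most $C(p+\delta^2)\theta$ to this mean. Outside that event, $Z_w=0$ unless the only noisy update in $\mathcal R$ is a target in steps $10$ to $12$. For each $v$ within distance $42$ of $w$, the probability that this happens at $v$ is $q+O(\delta^2)$. In that case we may ignore all other noise, so that $\xi_9=X_0$ and Lemma~\ref{lem:single}(i) applies.

If $w\in Q$, then $Z_w\le0$, and $Z_w=-1$ for at least five choices of $v$. If $w\notin Q$, then $Z_w=1$ for at most two choices when $\operatorname{dist}(w,Q)=1$, for at most one when $\operatorname{dist}(w,Q)=2$, and for none otherwise. Here $\operatorname{dist}$ is the usual distance on $\Z$.

A maximal interval of $Q$ has at least two vertices, and has at most two vertices at each of the distances $1$ and $2$. So each of these two kinds of vertex has mean density at most $\varphi$. Averaging over $w\in\{0,1,2\}$ gives
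\[
0\le q(-5+2+1)\varphi+C(p+\delta^2)\theta.
\]
With \eqref{phi}, this forces $\theta=0$ when $p\le\varepsilon q$ and $0<q\le\varepsilon$, for small enough $\varepsilon$.
\end{proof}

\subsection{Draws when traps dominate}

We use the following standard consequence of \cite{LSS} and \cite{Dur}. For every $r$ there is $\eta>0$ such that, in any $r$-dependent site percolation on the oriented square lattice in which each site is bad with probability at most $\eta$, a given site starts an infinite oriented path of good sites with probability at least $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:reentrant}(ii)]
Now let $\xi_t\equiv\ques$ for $t\le0$, with noise only at steps $t\ge1$. This describes the game with a draw declared in the columns $x_1\ge0$. So $\P(\xi_t(v)=\ques)\to\theta$ as $t\to\infty$, for every $v$. Say that an interval is \df{held} at time $t$ if it is contained in $Q(X_t)$.

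Suppose that $[a,b]$ is held at time $t$, with $b-a\ge2$. Suppose also that, within distance $40$ of it, the steps $t-8,\dots,t+1$ contain no target and at most one trap. We claim that $[a,b]$ is held at time $t+1$. If step $t+1$ has a trap at $b+3$, we claim that $[a,b+1]$ is held, and symmetrically on the left.

Indeed, deleting the more distant noise in these ten steps changes neither $X_t$ nor $X_{t+1}$ on $[a-1,b+1]$. If step $t+1$ then has no noise, we have $X_{t+1}=X_t$. Otherwise the nine steps before it have no noise, so $\xi_t=X_t$ is clean and Lemma~\ref{lem:single}(ii) proves the claim.

Fix $K\ge1$, and put $\ell=\lceil K/p\rceil$, $T=9\ell$ and $I_i=[3i,3i+2]$. Call $(i,n)$ \df{good} if both of the following hold.
\begin{itemize}
\item In the interval $[3i-43,\,3i+45]$, during the steps $nT-8,\dots,(n+1)T$, there is no target, and no ten consecutive steps contain two traps.
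\item For each $h\in\{0,1,2\}$, the $(h+1)$th third of the steps $nT+1,\dots,(n+1)T$ contains a trap at $3i+5+h$ and a trap at $3i-3-h$.
\end{itemize}
If $(i,n)$ is good and $I_i$ is held at time $nT$, then by the claim the held interval grows by one vertex at each end in each third. Hence $I_{i-1}$ and $I_{i+1}$ are held at time $(n+1)T$.

Each vertex is updated $\ell$ times in each third. So $(i,n)$ fails to be good with probability at most
\[
6(1-p)^\ell+C\ell(q+p^2)\le6e^{-K}+2CK(q/p+p).
\]
The range of dependence of these events does not depend on $p$, $q$ or $K$. By choosing first $K$ large and then $\varepsilon$ small, we can make the bound smaller than the corresponding $\eta$.

All the intervals $I_i$ are held at time $0$. Applying the percolation result with paths directed backwards in time, we find that $I_0$ is held at time $nT$ with probability at least $1/2$, for every $n$. On that event, $\xi_{nT}$ has a $\ques$ in $[-18,18]$. Letting $n\to\infty$ gives $37\,\theta\ge1/2$.
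\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Rare targets on the even sublattice}
Does the game of Theorem~\ref{thm:square} have draws when $p$ is small and $0<q\ll p$? We expect so. By that theorem, draws at any single point with $q>0$ would imply a re-entrant transition on this lattice too. The difficulty is that the hard-core distribution is no longer stationary once $q>0$.

\subsection{The target game in higher dimensions}
Is there a $d$ for which the target game on the even sublattice of $\Z^d$ has draws? The count in Subsection~\ref{sec:weight} becomes increasingly unfavourable as the degree grows, which suggests that there is. If so, what is the smallest such $d$?

\subsection{Symmetric noise}
We have not optimized the constant in the condition $p\le cq$. Is $N_{q,q}$ ergodic for all $q>0$ on the square and hexagonal lattices?

\subsection{Other planar games}
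Which finite sets of directed moves on $\Z^2$ admit draws? The game \eqref{moves} is not bipartite. Can a bipartite one have draws when $p+q>0$?

\end{document}
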